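\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}[1]{\overline{\Gamma(#1)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Two-Sided Combinatorial Entropy Power Inequalities and the Shape of the Stam Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madiman and Ghassemi proved that the entropy power of a sum of independent random vectors is fractionally superadditive. We prove a matching inequality in the opposite direction. The deficit in the entropy power inequality for $n$ summands is at most a weighted sum of the deficits of subsets, provided that the weights cover every pair of indices, and this condition is necessary. The bound holds for arbitrary distributions, does not depend on the dimension, and is an equality for Gaussians with proportional covariances. It determines two projections of the closed Stam region exactly. We also show that fractional superadditivity accounts for all linear entropy power inequalities if and only if $n\le3$, that the closed Stam region is neither convex nor generated by Gaussians, and that membership in it is undecidable.
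\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with density $f$ and differential entropy $h(X)=-\int f\log f$. We normalize its entropy power as
\[
\calN(X)=\frac{1}{2\pi e}\,e^{2h(X)/d},
\]
so that a Gaussian with covariance matrix $K$ has entropy power $(\det K)^{1/d}$. Put $[n]=\{1,\dots,n\}$. Given independent $X_1,\dots,X_n$ and a nonempty $s\subset[n]$, write
\[
X_s=\sum_{i\in s}X_i,\qquad \nu(s)=\calN(X_s).
\]
We abbreviate $\nu(\{1,2\})$ to $\nu(12)$, and so on. For $a\in\R^n$ we write $a_s=\sum_{i\in s}a_i$, and we call $s\mapsto a_s$ an \emph{additive} function.

\begin{defn}[\cite{MG}]
The \emph{Stam region} $\Gamma(n)\subset\R_+^{2^n-1}$ is the set of all functions $\nu$ arising in this way, in any dimension $d$, from independent random vectors with densities such that every $h(X_s)$ exists in $[-\infty,\infty)$.
\end{defn}

The region is a cone, so the normalization of $\calN$ does not affect it. Its study was begun by Madiman and Ghassemi \cite{MG}. Their main theorem says that each $\nu\in\Gamma(n)$ is \emph{fractionally superadditive}:
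\begin{equation}\label{fsa}
\nu([n])\ge\sum_s\beta_s\,\nu(s)
\quad\text{if }\beta_s\ge0\text{ and }\sum_{s\ni i}\beta_s=1\text{ for all }i.
\end{equation}
This extends the entropy power inequality (EPI) of Shannon and Stam \cite{Sha,Sta} and the inequalities of \cite{ABBN,MB}. The other general constraint recorded in \cite{MG} is submodularity \cite{KV,Mad}:
\begin{equation}\label{sub}
\nu(s\cup t)\,\nu(s\cap t)\le\nu(s)\,\nu(t)\qquad(s\cap t\ne\emptyset).
\end{equation}
It yields upper bounds on $\nu([n])$, such as the Pl\"unnecke--Ruzsa inequality for differential entropy \cite{KM}. Unlike \eqref{fsa}, it is strict for Gaussians whenever $s$ and $t$ are not nested. Courtade \cite{Cou} obtained the sharper bound
\begin{equation}\label{cou}
\nu(1)\nu(123)+\nu(2)\nu(3)\le\nu(12)\nu(13),
\end{equation}
which Gaussians attain, but under the hypothesis that $X_1$ is Gaussian. The inequalities of Anantharam, Jog and Nair \cite{AJN} have Gaussian extremizers and need no such hypothesis, but they bound entropies of sums only from below.

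Our main result is an upper bound on $\nu([n])$ that holds for all distributions and is attained by Gaussians. We state it in terms of deficits. For $a\in(0,\infty)^n$ and a set function $\nu$ with positive values, let
\[
\Delta_a(s)=a_s\log\frac{\nu(s)}{a_s}-\sum_{i\in s}a_i\log\frac{\nu(i)}{a_i}.
\]
Lieb's form of the EPI \cite{Lieb} says that $\Delta_a(s)\ge0$. All the deficits vanish when the $X_i$ are Gaussian with covariances $a_iK$.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $\beta_s\ge0$ be weights on the subsets of $[n]$ with at least two elements, and put
\[
r_1=\max_i\sum_{s\ni i}\beta_s,\qquad
r_2=\min_{i\ne j}\sum_{s\supset\{i,j\}}\beta_s .
\]
For every positive $\nu\in\cG n$ and every $a\in(0,\infty)^n$,
\begin{equation}\label{main}
r_2\,\Delta_a([n])\ \le\ \sum_s\beta_s\,\Delta_a(s)\ \le\ r_1\,\Delta_a([n]).
\end{equation}
For every $\beta$, both constants are best possible, even for Gaussians in $\R^2$ with $a_i=\nu(i)$.
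\end{thm}

The right-hand inequality is a consequence of \eqref{fsa}. The left-hand inequality is the new one. Taking $a_i=\nu(i)$ and unit weights on pairs, it gives
\begin{equation}\label{pairs}
\sigma\log\frac{\nu([n])}{\sigma}\le
\sum_{i<j}\big(\nu(i)+\nu(j)\big)\log\frac{\nu(ij)}{\nu(i)+\nu(j)},
\qquad\sigma=\sum_i\nu(i).
\end{equation}
For three i.i.d.\ vectors it gives
\begin{equation}\label{three}
\calN(X_1)\,\calN(X_1+X_2+X_3)\le\tfrac34\,\calN(X_1+X_2)^2,
\end{equation}
where \eqref{sub} has the constant $1$ in place of the optimal $\frac34$.

In two natural systems of coordinates, Theorem~\ref{thm:main} describes the region completely. Let $G_k$ be the geometric mean of the numbers $\nu(s)/k$ over all $s$ of size $k$. For $n=3$ and $\{i,j,k\}=[3]$, define $\theta_i\in(0,\pi/2]$ by
\[
\sin^2\theta_i=\frac{\nu(i)\,\nu(123)}{\nu(ij)\,\nu(ik)} ,
\]
which is possible by \eqref{sub}.

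\begin{thm}\label{thm:proj}
Let $\nu$ range over the positive points of $\cG n$.
\begin{enumerate}
\item[(a)] For $1<k<n$, the triples $(G_1,G_k,G_n)$ that occur are exactly the positive triples with
\[
G_k\le G_n\le G_1\,(G_k/G_1)^{\frac{n-1}{k-1}} .
\]
Each is attained by a $\nu$ for which $\nu(s)$ depends only on $|s|$.
\item[(b)] For $n=3$, the closure of the set of triples $(\theta_1,\theta_2,\theta_3)$ that occur is
\[
\{\theta\in[0,\pi/2]^3:\ \theta_1+\theta_2+\theta_3\le\pi\}.
\]
\end{enumerate}
\end{thm}

We next ask whether \eqref{fsa} is at least complete among \emph{linear} inequalities. Let $\calT(n)$ be the polyhedral cone of nonnegative set functions whose restriction to every subset of $[n]$ is fractionally superadditive. By \eqref{fsa}, $\cG n\subset\calT(n)$. Part (a) below answers a question raised in \cite{MG}.

\begin{thm}\label{thm:lin}
\begin{enumerate}
\item[(a)] For $n\ge3$, $\cG n$ is not convex.
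\item[(b)] For $n\le3$, the convex hull of $\cG n$ is $\calT(n)$.
\item[(c)] For $n\ge4$, every $\nu\in\cG n$ satisfies, for all $\lambda>0$,
\begin{equation}\label{lin}
\lambda\big[\nu(134)+\nu(234)\big]+\lambda^{-1}\big[\nu(123)+\nu(124)\big]
\ge\sqrt2\,\big[\nu(13)+\nu(14)+\nu(23)+\nu(24)\big].
\end{equation}
The closed convex hull of $\Gamma(n)$ is not polyhedral, and in particular is strictly smaller than $\calT(n)$.
\end{enumerate}
\end{thm}

The result one would most like is a description of $\cG n$ itself. A natural guess is that Gaussians of all dimensions already generate it. This fails for three summands.

\begin{thm}\label{thm:gauss}
The point
\[
\big(\nu(1),\nu(2),\nu(3),\nu(12),\nu(13),\nu(23),\nu(123)\big)=(0,1,2,2,4,3,5)
\]
lies in $\cG3$, but is not a limit of points produced by Gaussians. Moreover, some inequality $\sum_sc_s\log\nu(s)\le C$ holds for all Gaussian triples in all dimensions and fails on $\Gamma(3)$.
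\end{thm}

For general $n$, no effective description exists at all. Call $\psi:2^{[m]}\to\R$ \emph{almost entropic} if it is a limit of functions $A\mapsto H(\xi_i:i\in A)$, where $\xi_1,\dots,\xi_m$ are finitely valued and possibly dependent. Given $g:2^{[m]}\to\R$ with $g(\emptyset)=0$, define its dual by
\[
g^*(A)=g([m]\setminus A)-g([m])+\sum_{i\in A}g(i).
\]
Define a set function $\nu_g$ on the index set $\{0\}\cup[m]$ by $\nu_g(\{0\}\cup A)=e^{g(A)}$ for all $A\subset[m]$, and $\nu_g(A)=0$ for nonempty $A\subset[m]$.

\begin{thm}\label{thm:und}
We have $\nu_g\in\cG{m+1}$ if and only if $g$ is nondecreasing and $g^*$ is almost entropic. Consequently, no algorithm decides, given $n$ and an integer vector $\nu$, whether $\nu\in\cG n$.
\end{thm}

The second assertion rests on Yashfe's undecidability theorem for almost entropic functions \cite{Yas}.

Section~\ref{sec:prelim} proves the analytic inequality behind Theorem~\ref{thm:main}, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:question} discusses a question about the entropic central limit theorem that we answer only in part. Section~\ref{sec:rmks} contains further remarks.

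\section{Analytic Preliminaries}\label{sec:prelim}

Call a random vector \emph{regular} if it is the sum of a bounded random vector and an independent nondegenerate Gaussian. The first lemma lets us work with regular vectors without making any moment assumption in the theorems.

\begin{lem}\label{lem:approx}
Every positive point of $\cG n$ is a limit of points produced by independent regular vectors.
\end{lem}

\begin{proof}
It suffices to treat a positive point of $\Gamma(n)$, for which all $h(X_s)$ are finite. Let $f_i$ be the density of $X_i$ and $p$ the density of $X_s$. Let $p_m$ be the convolution of the functions $f_i\one[|x|\le m]$, $i\in s$. Then $p_m\uparrow p$ and $c_m:=\int p_m\uparrow1$. Also
\[
p_m|\log p_m|\le p_m|\log p|+p_m\log(p/p_m)\le p|\log p|+p .
\]
By dominated convergence, $h(p_m/c_m)\to h(p)$. Since $p_m/c_m$ is the density of the sum after each $X_i$ is conditioned on $|X_i|\le m$, we may assume that the $X_i$ are bounded.

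Now add an independent $N(0,tI)$ vector to each $X_i$. This does not decrease $h(X_s)$. As $t\downarrow0$, second moments converge, and relative entropy with respect to a fixed Gaussian is lower semicontinuous. Hence the upper limit of the perturbed entropy is at most $h(X_s)$.
\end{proof}

If $U$ is a regular vector in a Euclidean space, with density $p$, its \emph{score} $\xi=\nabla\log p(U)$ is centered and square integrable. We use three standard facts (see, e.g., \cite{Sta,MB,CCE}). In them, $R$ is an orthogonal projection and $Z$ is an independent standard Gaussian.
\begin{enumerate}
\item[(S1)] (De Bruijn's identity.) If $\xi_t$ is the score of $U+\sqrt tRZ$, then $\frac{d}{dt}h(U+\sqrt tRZ)=\frac12\E|R\xi_t|^2$.
\item[(S2)] The score of $RU$, viewed as a vector in the range of $R$, is $\E[R\xi\mid RU]$.
\item[(S3)] If $V$ is independent of $U$, the score of $U+V$ is $\E[\xi\mid U+V]$.
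\end{enumerate}

An $n\times n$ matrix $P$ acts on $(\R^d)^n$ as $P\otimes I_d$. For an orthogonal projection $P$ and a regular vector $U$ in $(\R^d)^n$, put
\[
h_P(U)=h(U)-h\big((I-P)U\big)=h\big(PU\mid(I-P)U\big),
\]
where entropies of projections are computed on their ranges. If $Y=(Y_1,\dots,Y_n)$ has independent regular components in $\R^d$, put
\[
\delta(P)=\sum_iP_{ii}\,h(Y_i)-h_P(Y).
\]

\begin{prop}\label{prop:key}
Let $Q,P_1,\dots,P_m$ be orthogonal projections of $\R^n$ with $P_j\preceq Q$ for all $j$. If $\lambda_j\ge0$ and $\sum_j\lambda_jP_j\succeq Q$, then
\[
\delta(Q)\le\sum_j\lambda_j\,\delta(P_j).
\]
\end{prop}

\begin{proof}
Let $M=\sum_j\lambda_jP_j-Q\succeq0$. We run two heat flows. With $Z$ an independent standard Gaussian in $(\R^d)^n$, set
\[
U_t=Y+\sqrt t\,QZ,\qquad V_t=Y+\sqrt t\,Z .
\]
The first flow leaves $(I-Q)Y$ unchanged, and the second keeps the components $V_{t,1},\dots,V_{t,n}$ independent. Define
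\[
\Phi(t)=\sum_iM_{ii}\,h(V_{t,i})-\sum_j\lambda_j\,h_{P_j}(U_t)+h_Q(U_t).
\]
The claim is that $\Phi(0)\ge0$. We show that $\Phi$ is nonincreasing and tends to $0$.

Let $\xi$ and $\eta$ be the scores of $U_t$ and $V_t$. Since $(I-Q)U_t$ does not depend on $t$, (S1) gives
\[
\frac{d}{dt}h_Q(U_t)=\frac{d}{dt}h(U_t)=\frac12\E|Q\xi|^2 .
\]
The range of $P_j$ lies in that of $Q$. So $Q-P_j$ is an orthogonal projection, and
\[
(I-P_j)U_t=(I-P_j)Y+\sqrt t\,(Q-P_j)Z .
\]
By (S1), (S2) and Jensen's inequality, $\frac{d}{dt}h((I-P_j)U_t)\le\frac12\E|(Q-P_j)\xi|^2$. Subtracting,
\[
\frac{d}{dt}h_{P_j}(U_t)\ge\frac12\E|P_j\xi|^2 .
\]
The components $\eta_i$ are the scores of the $V_{t,i}$, and they are independent and centered. Hence $\sum_iM_{ii}\E|\eta_i|^2=\E\langle\eta,M\eta\rangle$. Combining these facts,
\begin{equation}\label{deriv}
2\Phi'(t)\le\E\langle\eta,M\eta\rangle-\E\langle\xi,M\xi\rangle .
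\end{equation}
Now $V_t=U_t+\sqrt t\,(I-Q)Z$, and the two terms are independent. By (S3), $\eta=\E[\xi\mid V_t]$. The form $x\mapsto\langle x,Mx\rangle$ is convex, so Jensen's inequality shows that the right side of \eqref{deriv} is at most $0$.

Finally, let $P$ be $Q$ or one of the $P_j$. Conditioning on $Y$ and $(I-P)Z$ gives the first inequality below, and dropping the conditioning gives the second:
\[
h(\sqrt t\,PZ)\le h_P(U_t)\le h(PY+\sqrt t\,PZ).
\]
By the Gaussian maximum entropy bound, $h_P(U_t)=\frac d2(\tr P)\log(2\pi et)+o(1)$ as $t\to\infty$. Likewise $h(V_{t,i})=\frac d2\log(2\pi et)+o(1)$. Since $\tr M=\sum_j\lambda_j\tr P_j-\tr Q$, we get $\Phi(t)\to0$.
\end{proof}

\begin{rmk}
When $M=0$, Proposition~\ref{prop:key} can also be obtained by applying the entropic form of the geometric Brascamp--Lieb inequality \cite{CCE} to the conditional law of $Y$ given $(I-Q)Y$. Our treatment of $U_t$ follows the heat flow method for that inequality \cite{CLL,CCE}. When $Q=0$ is formally allowed with a single arbitrary $P$, the corresponding statement $\delta(P)\ge0$ is the inequality of Zamir and Feder \cite{ZF}. The additional step here is the comparison of the two flows in \eqref{deriv}. It absorbs an arbitrary excess $M\succeq0$, and this is what permits arbitrary weights in Theorem~\ref{thm:main}.
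\end{rmk}

We also need a supply of points of the region. Nonnegative additive functions lie in $\cG n$, as limits of one-dimensional Gaussian points. By \cite[Theorem~3]{MG}, $\cG n$ is a cone, and it contains $\nu^{1-\epsilon}\mu^\epsilon$ whenever it contains $\nu$ and $\mu$ and $0<\epsilon<1$.

\begin{lem}\label{lem:ops}
Let $\nu\in\cG n$, let $B\subset[n]$ be nonempty, and let $r\ge1$. Put $\chi_B(s)=\one[s\cap B\ne\emptyset]$. Then $\nu\,r^{\chi_B}$ and $\nu\,\chi_B$ lie in $\cG n$. In particular, one may divide a single coordinate $\nu(i)$ by $r$ without leaving $\cG n$.
\end{lem}

\begin{proof}
Let $a_i=r^{1/\epsilon}$ for $i\in B$ and $a_i=1$ otherwise. As $\epsilon\downarrow0$, $\nu(s)^{1-\epsilon}a_s^\epsilon\to\nu(s)r^{\chi_B(s)}$. Dividing by $r$ and letting $r\to\infty$ gives $\nu\chi_B$. For the last assertion, take $B=[n]\setminus\{i\}$ and divide by $r$.
\end{proof}

\section{Proofs}\label{sec:proofs}

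\subsection{Proof of Theorem~\ref{thm:main}}

Since $\Delta_{ca}=c\Delta_a$ for $c>0$, we assume that $\sum_ia_i=1$.

\emph{The left-hand inequality.} We may assume that $r_2>0$, and then that $r_2=1$. By Lemma~\ref{lem:approx}, we may also assume that the $X_i$ are regular. Put $Y_i=X_i/\sqrt{a_i}$. Let $P_s$ be the orthogonal projection of $\R^n$ onto
\[
\Big\{y:\ y_i=0\text{ for }i\notin s,\ \ \sum_{i\in s}\sqrt{a_i}\,y_i=0\Big\},
\]
and let $Q=P_{[n]}$. Then $P_s\preceq Q$. The diagonal entry $(P_s)_{ii}$ is $1-a_i/a_s$ for $i\in s$ and $0$ otherwise. In an orthonormal basis of the range of $I-P_s$, the vector $(I-P_s)Y$ has the independent coordinates $X_s/\sqrt{a_s}$ and $Y_i$, $i\notin s$. Therefore
\begin{equation}\label{dict}
\delta(P_s)=h\Big(\frac{X_s}{\sqrt{a_s}}\Big)-\sum_{i\in s}\frac{a_i}{a_s}\,h(Y_i)
=\frac{d}{2a_s}\,\Delta_a(s).
\end{equation}
Lagrange's identity gives
\[
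a_s\langle y,P_sy\rangle=\sum_{\{i,j\}\subset s}\big(\sqrt{a_j}\,y_i-\sqrt{a_i}\,y_j\big)^2 .
\]
Every pair is covered with total weight at least $1$, so $\sum_s\beta_sa_sP_s\succeq Q$. Proposition~\ref{prop:key} with $\lambda_s=\beta_sa_s$, together with \eqref{dict}, gives $\Delta_a([n])\le\sum_s\beta_s\Delta_a(s)$.

\emph{The right-hand inequality.} We may assume that $r_1=1$. Give each singleton $\{i\}$ the weight needed to make $\sum_{s\ni i}\beta_s=1$. This does not change the middle term of \eqref{main}, since $\Delta_a(\{i\})=0$. Now $\sum_s\beta_sa_s=1$, so \eqref{fsa} and concavity of the logarithm give
\[
\log\nu([n])\ge\sum_s\beta_sa_s\log\frac{\nu(s)}{a_s}.
\]
Subtract $\sum_ia_i\log(\nu(i)/a_i)$ from both sides.

\emph{Optimality.} Take Gaussians in $\R^2$ with covariances $K_l$, and take $a_l=\nu(l)$. Let $\{i,j\}$ attain $r_2$. Choose $K_i=\diag(2,\frac12)$, $K_j=\diag(\frac12,2)$, and $K_l=\epsilon I$ otherwise. As $\epsilon\downarrow0$, $\Delta_a(s)$ tends to $2\log\frac54$ if $s\supset\{i,j\}$, and to $0$ otherwise. So $r_2$ cannot be increased.

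Next let $i$ attain $r_1$. Choose $K_i=\diag(L,1/L)$ and $K_l=\epsilon I$ otherwise. Then $\Delta_a(s)=0$ if $i\notin s$. If $i\in s$ and $|s|\ge2$, then $\Delta_a(s)/\log L\to(1+(|s|-1)\epsilon)/2$ as $L\to\infty$. Letting $\epsilon\downarrow0$ shows that $r_1$ cannot be decreased.

\subsection{Proof of Theorem~\ref{thm:proj}}

(a) Put $x=\log(G_k/G_1)$ and $y=\log(G_n/G_1)$. Apply Theorem~\ref{thm:main} with all $a_i=1$ and unit weights on the sets of size $k$. We have $r_1=\binom{n-1}{k-1}$ and $r_2=\binom{n-2}{k-2}$, while $\Delta_a([n])=ny$ and $\sum_s\beta_s\Delta_a(s)=nr_1x$. So \eqref{main} becomes
\[
x\le y\le\frac{n-1}{k-1}\,x ,
\]
as claimed. Conversely, given such $x$ and $y$, define $r,\rho\ge1$ by
\[
\log r=\frac{y-x}{n-k},\qquad\log\rho=\frac{(n-1)x-(k-1)y}{n-k}.
\]
Start from $s\mapsto|s|$, apply Lemma~\ref{lem:ops} with each singleton $B$, divide each singleton coordinate by $\rho$, and rescale. This shows that
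\[
\nu(s)=G_1\,|s|\,r^{|s|-1}\rho^{\one[|s|\ge2]}
\]
lies in $\cG n$. It has the prescribed values of $G_1$, $x$ and $y$.

(b) Let $\phi_1,\phi_2,\phi_3$ be the angles of an acute triangle, and put $a_i=\cot\phi_j\cot\phi_k$. Then $a_i>0$, $\sum_ia_i=1$, and $1-a_i=\cos\phi_i/(\sin\phi_j\sin\phi_k)$. It follows that
\begin{equation}\label{tri}
\frac{a_i}{(1-a_j)(1-a_k)}=\sin^2\phi_i .
\end{equation}
Thus the additive function $s\mapsto a_s$ has angles $\theta_i=\phi_i$. For a general positive $\nu\in\cG3$, set $b(s)=\log(\nu(s)/a_s)$. By \eqref{tri} and Theorem~\ref{thm:main} with unit weights on pairs,
\begin{align*}
\sum_ia_i\log\frac{\sin^2\theta_i}{\sin^2\phi_i}
&=b(123)+\sum_ia_i\,b(i)-\sum_{i<j}(a_i+a_j)\,b(ij)\\
&=\Delta_a(123)-\sum_{i<j}\Delta_a(ij)\ \le\ 0 .
\end{align*}
If $\sum_i\theta_i>\pi$, the choice $\phi_i=\pi\theta_i/\sum_l\theta_l<\theta_i$ makes the left side positive. Hence $\sum_i\theta_i\le\pi$.

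Conversely, suppose that $\theta\in(0,\pi/2)^3$ and $\sum_i\theta_i\le\pi$. Choose an acute triangle with $\phi_i\ge\theta_i$ for all $i$. Dividing $\nu(i)$ by a constant lowers $\theta_i$ and leaves the other two angles unchanged. So Lemma~\ref{lem:ops}, applied to $s\mapsto a_s$, produces a point with angles $\theta$. Such $\theta$ are dense in the stated set.

\subsection{Proof of Theorem~\ref{thm:lin}}

(a) By Lemma~\ref{lem:ops}, the function $\chi_{\{1\}}\chi_{\{2\}}\chi_{\{3\}}$ lies in $\cG n$. So does $s\mapsto|s|$. The function $|s|+2\chi_{\{1\}}\chi_{\{2\}}\chi_{\{3\}}$ has $\nu(1)\nu(123)=5$ and $\nu(12)\nu(13)=4$, which violates \eqref{sub}. Since $\cG n$ is a cone, it is not convex.

(b) We treat $n=3$; the smaller cases follow by restriction. Let $v\in\calT(3)$ and put $w(s)=v(s)-\sum_{i\in s}v(i)$. Additive functions give equality in \eqref{fsa}, so $w\in\calT(3)$. Hence
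\[
w(i)=0,\qquad 0\le w(ij)\le w(123),\qquad w(12)+w(13)+w(23)\le2w(123).
\]
The vertices of $\{x\in[0,1]^3:x_1+x_2+x_3\le2\}$ are the $0$--$1$ vectors other than $(1,1,1)$. So $w$ is a nonnegative combination of functions of the forms
\[
\chi_{\{1\}}\chi_{\{2\}}\chi_{\{3\}},\qquad \chi_{\{i\}}\chi_{\{j\}},\qquad \chi_{\{i\}}\chi_{\{j,k\}} .
\]
Each of these lies in $\cG3$ by Lemma~\ref{lem:ops}, and so does $v-w$.

(c) Write $A$, $B$ and $C$ for the three brackets in \eqref{lin}, in order. For $i\in\{1,2\}$ and $j\in\{3,4\}$, \eqref{sub} gives $\nu(i34)\,\nu(12j)\ge\nu(1234)\,\nu(ij)$. Summing gives $AB\ge\nu(1234)\,C$. The EPI for the partitions $13|24$ and $14|23$ gives $C\le2\nu(1234)$. Hence $2AB\ge C^2$, and \eqref{lin} follows from $\lambda A+\lambda^{-1}B\ge2\sqrt{AB}$.

Thus the linear map $\nu\mapsto(A,B,C)$ sends the closed convex hull of $\Gamma(n)$ into the closed convex cone $\{A,B,C\ge0,\ 2AB\ge C^2\}$. For $0<\tau<1$, the function
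\[
\nu(s)=|s\cap\{1,2\}|^{\tau}\,|s\cap\{3,4\}|^{1-\tau}
\]
is a geometric mean of additive functions, so it lies in $\cG n$. Its image is $(2^{2-\tau},2^{1+\tau},4)$. These points span infinitely many extreme rays of the quadratic cone. They are then extreme rays of the image of the hull, so the hull is not polyhedral.

For an explicit point of $\calT(n)$ outside the hull, take $\min(|s\cap\{1,2\}|,|s\cap\{3,4\}|)$. A minimum of nonnegative additive functions lies in $\calT(n)$, and this one has $(A,B,C)=(2,2,4)$.

\subsection{Proof of Theorem~\ref{thm:gauss}}

The example uses the familiar fact that a capacity-achieving code behaves like a Gaussian in strong noise and like a discrete variable in weak noise (see, e.g., \cite{MGS}). By the coding theorem for the Gaussian channel \cite{Sha}, there are finite sets $\mathcal C_d\subset\{x\in\R^d:|x|^2\le2d\}$ with $|\mathcal C_d|^{2/d}\to2$ and the following property. A uniformly random $W\in\mathcal C_d$ can be decoded from $W+\sqrt2Z$ with error probability tending to $0$, where $Z$ is a standard Gaussian. For $\sigma>0$,
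\[
\calN(W+\sqrt\sigma Z)=\sigma\exp\Big(\frac2d\,I(W;W+\sqrt\sigma Z)\Big).
\]
The exponential factor is nonincreasing in $\sigma$ and at most $|\mathcal C_d|^{2/d}$. By Fano's inequality it tends to $2$ at $\sigma=2$. So it tends to $2$ uniformly for $0<\sigma\le2$.

Take $X_1=W+d^{-1/2}Z$, $X_2\sim N(0,I)$ and $X_3\sim N(0,(2-d^{-1})I)$, all independent. The first six coordinates of $\nu$ tend to $(0,1,2,2,4,3)$. The EPI and the maximum entropy bound give $\nu(13)+1\le\nu(123)\le5$, so $\nu(123)\to5$.

Now take a sequence of Gaussian triples, in any dimensions, with covariances $K_1,K_2,K_3$. Suppose that
\[
\big(\nu(2),\nu(3),\nu(13),\nu(23),\nu(123)\big)\to(1,2,4,3,5).
\]
We show that $\liminf\nu(12)\ge3$. A common linear change of variables makes $K_2=I$ and divides all coordinates by $\nu(2)\to1$, so assume that $K_2=I$. For $c>0$, the function
\[
\varphi_c(x)=\log\frac{1+x}{1+c}-\frac{c}{1+c}\log\frac xc\qquad(x>0)
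\]
is nonnegative, and is bounded away from $0$ outside any neighborhood of $c$. By assumption, the average of $\varphi_2$ over the eigenvalues of $K_3$ tends to $0$. So does the average of $\varphi_4$ over the eigenvalues of $K_1+K_3$.

Fix $\epsilon\in(0,1)$. All but a vanishing fraction of the eigenvalues of $K_3$ are at most $2+\epsilon$. All but a vanishing fraction of those of $K_1+K_3$ are at least $4-\epsilon$. Intersecting the two spectral subspaces, we find a subspace of dimension $(1-o(1))d$ on which $\langle x,K_1x\rangle\ge(2-2\epsilon)|x|^2$. By the min--max principle,
\[
\nu(12)=\det(I+K_1)^{1/d}\ge(3-2\epsilon)^{1-o(1)} .
\]
This proves that the given point is not a limit of Gaussian points.

The argument did not involve $\nu(1)$. Consider the set of vectors $(\log\nu(s))_{s\ne\{1\}}$ produced by Gaussians. Its closure is convex, because block-diagonal covariances produce all rational convex combinations. The corresponding vector of our example lies outside this closure. A strictly separating hyperplane gives the required inequality.

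\subsection{Proof of Theorem~\ref{thm:und}}

We use the following results.
\begin{enumerate}
\item[(E1)] The almost entropic functions form a closed convex cone \cite{ZY97}.
\item[(E2)] Put $\psi^{\rm ti}(A)=\psi(A)-\sum_{i\in A}[\psi([m])-\psi([m]\setminus\{i\})]$. A polymatroid $\psi$ (a nondecreasing submodular function with $\psi(\emptyset)=0$) is almost entropic if and only if $\psi^{\rm ti}$ is \cite[Theorem~1 and Corollary~2]{MC}.
\item[(E3)] Every almost entropic function is a limit of functions $A\mapsto L^{-1}H(\xi_i:i\in A)$, where $L$ is a positive integer and each $\xi_i$ is uniform on a finite set \cite[Theorem~4.1]{CY}. By taking independent copies, we may arrange that $L\to\infty$.
\item[(E4)] No algorithm decides, given $m$ and an integer-valued $\psi$ on $2^{[m]}$, whether $\psi$ is almost entropic \cite[Theorem~1]{Yas}.
\end{enumerate}

\emph{Necessity.} Let $X_0,\dots,X_m$ be independent, with $h(X_0+X_A)$ finite for all $A\subset[m]$. Put
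\[
g(A)=\log\frac{\calN(X_0+X_A)}{\calN(X_0)} .
\]
This function is nondecreasing. By (E1), it suffices to show that its dual is almost entropic. With $T=X_0+X_{[m]}$, we have
\[
f(A):=I\big((X_i)_{i\in A};T\big)=\frac d2\big[g([m])-g([m]\setminus A)\big].
\]
Quantize the $X_i$ and $T$ by a refining sequence of finite partitions that generates the Borel sets. Denote the quantized variables by $\hat X_i$ and $\hat T$, and the corresponding mutual information by $\hat f(A)$. Then $\hat f(A)\to f(A)$. The function
\[
\psi(A)=H\big((\hat X_i)_{i\in A}\mid\hat T\big)=\sum_{i\in A}H(\hat X_i)-\hat f(A)
\]
is an average of entropy functions, so it is almost entropic. By (E2), so is
\[
\psi^{\rm ti}(A)=\sum_{i\in A}\big[\hat f([m])-\hat f([m]\setminus\{i\})\big]-\hat f(A).
\]
This converges to $\frac d2g^*(A)$. Hence $g^*$ is almost entropic.

\emph{Sufficiency.} Let $g$ be nondecreasing and $g^*$ almost entropic. Then $0\le g^*(i)\le g(i)$. Apply (E3) to $g^*$. Let $q_i$ be the larger of $\lceil e^{Lg(i)}\rceil$ and the size of the range of $\xi_i$, so that $L^{-1}\log q_i\to g(i)$. Regard $\xi_i$ as an element of $\{1,\dots,q_i\}$, and $\xi=(\xi_1,\dots,\xi_m)$ as a vector in $\R^m$.

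Let $\zeta_i$ be uniform on $\{1,\dots,q_i\}$ and let $U_0,\dots,U_m$ be uniform on $[0,1]^m$, all independent of one another and of $\xi$. With $e_i$ the standard basis of $\R^m$, set
\[
X_0=\xi+U_0,\qquad X_i=\zeta_ie_i+U_i\quad(i\in[m]).
\]
Let $J_A=\xi+\sum_{i\in A}\zeta_ie_i$. Its coordinates outside $A$ are those of $\xi$. Its $i$th coordinate for $i\in A$ takes at most $2q_i$ values. Given $\xi$, the coordinates in $A$ have entropy $\sum_{i\in A}\log q_i$. Therefore
\[
H(J_A)=H(\xi_i:i\notin A)+\sum_{i\in A}\log q_i+O(1),
\]
where $O(1)$ depends only on $m$. Write $X_0+X_A=J_A+U$, where $U$ is a sum of at most $m+1$ of the $U_i$. Then
\[
h(J_A+U)=H(J_A)+h(U)-H(J_A\mid J_A+U),
\]
and the last two terms are $O(1)$. It follows that
\[
L^{-1}h(X_0+X_A)\to g^*([m]\setminus A)+\sum_{i\in A}g(i)=g(A)+g^*([m]).
\]
Let $\nu$ be the point of $\Gamma(m+1)$ produced by these vectors, and let $\epsilon=m/(2L)$. The function $\chi_{\{0\}}$ is additive, so $\chi_{\{0\}}^{1-\epsilon}\nu^\epsilon\in\cG{m+1}$. These points converge to $e^{g^*([m])}\nu_g$. Hence $\nu_g\in\cG{m+1}$.

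\emph{Undecidability.} Let an integer-valued $\psi$ be given. If it is not a polymatroid, which can be checked, then it is not almost entropic. Otherwise put $\phi=\psi^{\rm ti}$ and $g=\phi^*$. Submodularity of $\phi$ makes $g$ nondecreasing, so $g$ takes nonnegative integer values. Since $\phi([m]\setminus\{i\})=\phi([m])$ for all $i$, we have $g(i)=\phi(i)$, and substitution gives $g^*=\phi$. By the first assertion, (E1) and (E2), the integer vector $\nu_{g\log2}$ lies in $\cG{m+1}$ if and only if $\psi$ is almost entropic. The result now follows from (E4).

\section{Discussion of a question}\label{sec:question}

Let $X_1,X_2,\dots$ be i.i.d., with partial sums $S_k$ of finite entropy, and put
\[
E_k=h(S_k/\sqrt k)-h(X_1).
\]
Artstein, Ball, Barthe and Naor \cite{ABBN} proved that $E_k$ is nondecreasing. Theorem~\ref{thm:main} limits how fast it can grow.

\begin{prop}\label{prop:iid}
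For $2\le k<n$, we have $E_n\le\frac{n-1}{k-1}E_k$. The factor is best possible, already for $d=1$.
\end{prop}

\begin{proof}
The inequality is the upper bound in Theorem~\ref{thm:proj}(a). For optimality, take $X_1=Z+LW$, where $Z$ is standard Gaussian and $W$ is independent and uniform on $\{(n+1)^j:1\le j\le M\}$. As $L\to\infty$, $E_k\to H(W_1+\dots+W_k)-\log M$. For $k\le n$ the sum determines the $W_i$ up to order, so its entropy lies between $k\log M-\log k!$ and $k\log M$. Now let $M\to\infty$.
\end{proof}

Submodularity gives the same inequality for $h(S_k)-h(X_1)$ in place of $E_k$. Proposition~\ref{prop:iid} improves the resulting bound on $h(S_n)$ by
\[
\frac d2\Big(\frac{n-1}{k-1}\log k-\log n\Big),
\]
and Gaussians show that no larger constant can be subtracted.

The proposition says that the slope of the chord from $(1,E_1)$ to $(k,E_k)$ is nonincreasing in $k$. This suggests a stronger statement.

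\begin{question}
Is $k\mapsto h(S_k/\sqrt k)$ concave?
\end{question}

A concave sequence that is bounded below is nondecreasing, so a positive answer would strengthen the theorem of \cite{ABBN}. Applying \eqref{three} to blocks of $j$ summands gives $E_j+E_{3j}\le2E_{2j}$ for all $j$, which includes concavity at $k=2$. We have not proved or disproved $E_{k-1}+E_{k+1}\le2E_k$ for $k\ge3$. That inequality requires an upper bound on a sum of nonzero deficits at two different levels, whereas Proposition~\ref{prop:key} bounds a single deficit.

\section{Remarks}\label{sec:rmks}

\begin{enumerate}
\item For a fixed $a$, Proposition~\ref{prop:key} does not require every pair to be covered. Suppose that $\nu(i)=1$ for all $i$, and let $G$ be a connected graph on $[n]$ whose Laplacian $L_G$ has spectral gap $\gamma$. With equal $a_i$, we have $\sum_{ij\in G}P_{ij}=\frac12L_G\succeq\frac\gamma2Q$. By \eqref{dict},
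\[
\log\frac{\nu([n])}{n}\le\frac2\gamma\sum_{ij\in G}\log\frac{\nu(ij)}{2}.
\]
So near-equality in the EPI along the edges of a connected graph forces near-equality for the whole sum, at a linear rate in every dimension. The stability theorem of \cite{EGK} gives a different kind of conclusion, namely $L^1$ closeness to Gaussians, qualitatively and in fixed dimension.

\item For i.i.d.\ summands, \eqref{three} implies Courtade's inequality \eqref{cou} with no Gaussian hypothesis, because $\nu(12)\ge2\nu(1)$. For general summands, put $a_i=\nu(i)$, $u_s=\log(\nu(s)/a_s)$ and
\[
\rho^2=\frac{a_2a_3}{(a_1+a_2)(a_1+a_3)} .
\]
The ranges of $P_{12}$ and $P_{13}$ are lines whose angle has cosine $\rho$. A computation of trace and determinant shows that, for every $\tau>0$,
\[
(1+\rho\tau)P_{12}+(1+\rho/\tau)P_{13}\succeq(1-\rho^2)Q .
\]
Applying Proposition~\ref{prop:key} and optimizing over $\tau$, we obtain
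\[
(1-\rho^2)\,u_{123}\le u_{12}+u_{13}+2\rho\sqrt{u_{12}u_{13}}
\]
for all distributions. Inequality \eqref{cou} would imply this without the last term. We do not know whether \eqref{cou} holds for arbitrary independent vectors.

\item It is asked in \cite{MG} whether non-Shannon information inequalities have analogues for sums, and the question is set aside there because entropy power is not supermodular. Theorem~\ref{thm:und} supplies the analogue. By the necessity part of its proof, every linear information inequality in $m$ variables, such as that of Zhang and Yeung \cite{ZY98}, can be applied to $g^*$. The result is a linear inequality for the entropies $h(X_0+X_A)$ of sums of $m+1$ independent vectors. Polymatroid duality was applied to information inequalities earlier by Kaced \cite{Kac}.

\item Theorem~\ref{thm:und} concerns unbounded $n$, and a full description of $\cG3$ remains open. Theorems~\ref{thm:proj} and~\ref{thm:lin} determine its positive symmetric points, its projection onto the three angles, and its convex hull. Theorem~\ref{thm:gauss} shows that the rest of its boundary cannot be found by optimizing over Gaussians alone.
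\end{enumerate}

\end{document}
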